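\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label=(\roman*),ref=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{thmbis}{Theorem 1, bis}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{dfs}[lem]{Definitions}
\newtheorem{fact}[lem]{Fact}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opens}{\mathcal{O}}
\newcommand{\Topos}{\mathbf{Topos}}
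\newcommand{\Twep}{\mathbf{Topos}_{\mathit{w.e.p.}}}
\newcommand{\Tiso}{\mathbf{Topos}_{\mathit{w.e.p.}}^{\mathrm{iso}}}
\newcommand{\ECT}{\mathbf{ECTGrpd}}
\newcommand{\weqv}{\mathfrak{W}}

\title{Topoi with enough points as a localisation of\\ topological groupoids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wrigley's theorem that topoi with enough points form a bi-category of left fractions of \'etale complete topological groupoids. The proof uses no categorical logic, and it derives the Butz--Moerdijk representation theorem along the way.
\end{abstract}

\section*{Introduction}

\paragraph{Presenting topoi by groupoids.}
Joyal and Tierney \cite{JT} showed that every Grothendieck topos consists of the sheaves on a localic groupoid. Moerdijk \cite[\S 7]{Moe} then recovered the geometric morphisms as right fractions of functors between such groupoids. When the topos has enough points, the groupoid can be taken to be topological, by a theorem of Butz and Moerdijk \cite{BM}. The matching description of the morphisms is due to Wrigley, who found that left fractions are needed in this case.

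\begin{thm}[Wrigley \cite{Wri}]\label{thm:main}
The class $\weqv$ of weak equivalences is a left bi-calculus of fractions on the bi-category $\ECT$ of \'etale complete topological groupoids, and taking sheaves induces a bi-equivalence
\[
[\weqv^{-1}]\ECT \simeq \Tiso
\]
with the bi-category of topoi with enough points, geometric morphisms and invertible 2-cells.
\end{thm}

\paragraph{Our contribution.}
We give a simpler proof of Theorem~\ref{thm:main}, for the same groupoids and the same class $\weqv$. The proof in \cite{Wri}, the only earlier one known to us, passes through logic. It turns topoi into geometric theories, and geometric morphisms into expansions of theories \cite[\S 7.1]{Car}. It turns groupoids into groupoids of indexed models by means of the classification theorem of \cite{WriRep}, and it develops an intermediate class of `logical groupoids'. None of this is needed here.

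Our starting point is that any geometric morphism $p\colon \Sh(X)\to\E$ determines a topological groupoid $\G(p)$ on the space $X$, whose space of arrows has a universal property. The \'etale complete groupoids are of this form, and a map into $X$ over $\E$ extends automatically to a continuous functor into $\G(p)$. The theorem thus becomes a problem about spaces: to find one space over $\E$ that presents $\E$ and receives finitely many given spaces over $\E$. A space of labelled points does this.

Apart from textbook topos theory, we quote two results. One is Pronk's formal criterion for recognising a bi-category of fractions. The other is Moerdijk's set of generators, which we use only to interpret the topological definition of $\weqv$.

\paragraph{Earlier work.}
The plan of mapping two groupoids into a large third one and then applying Pronk's criterion is Wrigley's. So is the computation of bi-pullbacks that we use in Proposition~\ref{prop:etale}, which is a logic-free counterpart of \cite[Proposition 5.3 and Lemma 5.4]{Wri}. Labelled points, and the topology on their isomorphisms, come from Butz and Moerdijk \cite{BM}. We use the variant with partial labellings, and the relabelling trick, from Forssell \cite[\S 2]{For} (see also \cite{AF}). The stabiliser argument in Proposition~\ref{prop:criterion} goes back to \cite[\S 6.1]{Moe}. The use of local sections as labels comes from \cite{WriRep}, where the property of orbits in Proposition~\ref{prop:represent} is called elimination of parameters.

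What we add is an arrangement of these ideas in which the logical machinery disappears. One universal property supplies the functors and the 2-cells, and one criterion proves both the representation theorem and the characterisation of $\weqv$. A different way to recover topoi from their points, by ultraconvergence, is developed in \cite{GMT,Ham,Saa}; we do not use it.

\paragraph{Overview.}
\begin{enumerate}[label=(\arabic*)]
\item Section~\ref{sec:prelim} gives the definitions and states the results that we quote.
\item Section~\ref{sec:etale} constructs $\G(p)$ and uses it to describe \'etale completeness and 2-cells.
\item Section~\ref{sec:weqv} proves a criterion for a groupoid to present a topos, and applies it to $\weqv$.
\item Section~\ref{sec:labels} constructs the groupoids of labelled points, which provide the required cospans.
\item Section~\ref{sec:bieqv} deduces Theorem~\ref{thm:main}.
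\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Topoi and spaces}

All topoi are Grothendieck topoi, and 2-cells are natural transformations between inverse image functors. We write $\Twep$ for the full bi-subcategory of $\Topos$ on the topoi whose points are jointly conservative. As in \cite{Pro}, we use the axiom of choice freely.

Sheaves on a space are regarded as local homeomorphisms, and a \emph{section} is always a continuous section over an open subset. Two continuous maps into a sheaf that lie over the same map into the base agree on an open set. A function between sheaves over the same base is continuous if it carries a covering family of sections to sections; if it is also bijective, it is an isomorphism. A continuous map and the geometric morphism it induces are given the same name.

\begin{fact}\label{fact:topos}
The following are standard (see \cite[Chapter IX]{MM} and \cite{Ele}).
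\begin{enumerate}
\item\label{f:set} A topos with enough points has a jointly conservative \emph{set} of points \cite[Corollary 7.17]{TT}.
\item\label{f:frame} For a locale $L$, the category $\Topos(\F,\Sh(L))$ is equivalent to the poset of frame homomorphisms $\opens(L)\to\Sub_\F(1)$. In particular, if $X$ is sober, each geometric morphism $\Sh(Z)\to\Sh(X)$ is uniquely isomorphic to the one induced by a unique continuous map $Z\to X$.
\item\label{f:sober} The soberification $X\to\widehat X$ induces an equivalence $\Sh(X)\simeq\Sh(\widehat X)$. A retract of a sober space is sober.
\item\label{f:pullback} The bi-pullback in $\Topos$ of two localic topoi over any topos exists and is localic. (Morphisms with localic domain are localic, and localic morphisms are stable under composition and under bi-pullback \cite[Proposition 2.1]{Fac}.)
\end{enumerate}
\end{fact}

\subsection{Sheaves on a topological groupoid}

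Let $\X=(X_1\rightrightarrows X_0)$ be a topological groupoid, with source map $s$ and target map $t$. It is \emph{open} if $t$, or equivalently $s$, is an open map. A \emph{sheaf on $\X$} is a sheaf on $X_0$ with a continuous action of $X_1$. These sheaves form a topos $\Sh(\X)$, and forgetting the action is the inverse image of a surjection $u_\X\colon\Sh(X_0)\to\Sh(\X)$. So $\Sh(\X)$ has enough points, its finite limits and its colimits are computed on stalks, and its subobjects are the invariant open subsets.

A continuous functor $\Phi\colon\X\to\Y$ gives a geometric morphism $\Sh(\Phi)$, whose inverse image is pullback along $\Phi_0$. A continuous natural transformation $\alpha$ gives the 2-cell that acts on the stalks at $x$ by $\alpha_x$. This makes $\Sh$ a bi-functor. An \emph{embedding} is a continuous functor that is a subspace embedding on objects and on arrows; we identify it with the inclusion of its image.

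\begin{dfs}[{\cite[\S\S 4--5]{Wri}}]\label{df:main}\leavevmode
\begin{enumerate}
\item An open topological groupoid $\X$ is \emph{\'etale complete} if $X_0$ and $X_1$ are sober and the square
\[
\begin{tikzcd}
\Sh(X_1)\ar{r}{s}\ar{d}[']{t} & \Sh(X_0)\ar{d}{u_\X}\\
\Sh(X_0)\ar{r}[']{u_\X} & \Sh(\X),
\end{tikzcd}
\]
filled by the isomorphism given by the action, is a bi-pullback in $\Twep$. These groupoids, with continuous functors and continuous natural transformations, form $\ECT$.
\item Let $\Y\subseteq\X$ be a subgroupoid, and let $\U\subseteq\X$ be a subgroupoid with $U_0\subseteq X_0$ and $U_1\subseteq X_1$ open. Write
\[
D_\U(\Y)=Y_1\backslash\bigl(s^{-1}(U_0)\cap t^{-1}(Y_0)\bigr)/U_1
\]
for the quotient space by post-composition with $Y_1$ and pre-composition with $U_1$. An embedding $\Y\hookrightarrow\X$ in $\ECT$ is a \emph{weak equivalence} if, for every such $\U$, the natural map $D_\U(\Y)\to D_\U(\X)$ induces a bijection on open sets. The class of weak equivalences is $\weqv$.
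\end{enumerate}
\end{dfs}

\begin{fact}[{\cite[\S 6.1]{Moe}; see also \cite[\S 3.1]{For}}]\label{fact:generators}
If $\X$ is open and $\U$ is as above, the quotient space $\langle\U\rangle=s^{-1}(U_0)/U_1$ is a sheaf on $\X$, with projection $t$ and action by post-composition. These sheaves generate $\Sh(\X)$.
\end{fact}

\subsection{Categories of fractions}\label{sec:fractions}

Let $\mathcal C$ be a 2-category in which all 2-cells are invertible, such as $\ECT$. A class $\Sigma$ of 1-cells is a \emph{left bi-calculus of fractions} if it contains the identities, is closed under composition, and satisfies the following duals of axioms in \cite[\S 2.1]{Pro}.
\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L1} If $\sigma\in\Sigma$ and $f$ have the same domain, there are $\sigma'\in\Sigma$ and $f'$ with $f'\sigma\cong\sigma'f$.
\item\label{L2} If $\sigma\in\Sigma$ and $\alpha\colon f\sigma\Rightarrow g\sigma$, there are $\rho\in\Sigma$ and $\beta\colon\rho f\Rightarrow\rho g$ with $\beta\sigma=\rho\alpha$. For any second such pair $(\rho',\beta')$, there are $\ell,\ell'$ with $\ell\rho,\ell'\rho'\in\Sigma$, and a 2-cell $\varepsilon\colon\ell\rho\Rightarrow\ell'\rho'$ with $\varepsilon g\circ\ell\beta=\ell'\beta'\circ\varepsilon f$.
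\end{enumerate}
Pronk also asks that $\Sigma$ be \emph{replete}, by which we mean that it contains all equivalences and is closed under isomorphism of 1-cells. This is not literally true of $\weqv$, since an equivalence of groupoids need not be injective. Let $\overline{\weqv}$ be the least replete class that contains $\weqv$ and is closed under composition. A bi-functor sends $\weqv$ to equivalences exactly when it does so for $\overline{\weqv}$, so the two classes have the same localisation. We shall verify the axioms for both.

\begin{fact}[{\cite[Theorem 21 and Proposition 24]{Pro}}]\label{fact:pronk}
Let $\Sigma$ be a replete left bi-calculus of fractions on $\mathcal C$. The localisation at $\Sigma$ is a bi-category $[\Sigma^{-1}]\mathcal C$ whose 1-cells are cospans. A bi-functor $H\colon\mathcal C\to\mathcal D$ that sends $\Sigma$ to equivalences induces a bi-equivalence $[\Sigma^{-1}]\mathcal C\simeq\mathcal D$ provided that:
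\begin{enumerate}
\item every object of $\mathcal D$ is equivalent to some $H(c)$;
\item $H$ is fully faithful on 2-cells;
\item for every $f\colon H(c)\to H(d)$ there are $h\colon c\to e$ and $\sigma\colon d\to e$, with $\sigma\in\Sigma$ and $H(\sigma)f\cong H(h)$.
\end{enumerate}
\end{fact}

These conditions are sufficient but not necessary \cite{Tom}; we use only their sufficiency.

\section{\'Etale complete topological groupoids}\label{sec:etale}

In this section we attach a groupoid to any continuous family of points of a topos. Its universal property accounts for all the functors and transformations that we shall need.

\begin{df}\label{df:G}
Let $X$ be a space and $p\colon\Sh(X)\to\E$ a geometric morphism. For $x\in X$, let $p_x$ be the point of $\E$ with inverse image $E\mapsto(p^*E)_x$. The groupoid $\G(p)=(G_1\rightrightarrows X)$ has as arrows $x\to y$ the isomorphisms $p_x\cong p_y$. These form a set, since each is determined on a set of generators. For sections $a\colon U\to p^*E$ and $b\colon V\to p^*E$, put
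\[
[a\mapsto b]=\{\,g\colon x\to y \mid x\in U,\ y\in V,\ g\cdot a(x)=b(y)\,\}.
\]
Pairing sections into $p^*(E\times E')$ shows that these sets are closed under binary intersection. We take them as a basis for a topology on $G_1$.
\end{df}

We use the same notation when $a$ and $b$ are sections of a sheaf on any topological groupoid. The set $[a\mapsto b]$ is then open, because the action is continuous.

\begin{lem}\label{lem:universal}
Let $Z$ be a space. A function $h\colon Z\to G_1$ is continuous if and only if $v=sh$ and $v'=th$ are continuous and the $h(z)$ are the stalks of an isomorphism $\theta\colon pv\cong pv'$. Hence continuous maps $Z\to G_1$ correspond, naturally in $Z$, to such triples $(v,v',\theta)$.
\end{lem}
\begin{proof}
For $E=1$, the basic opens are the sets $s^{-1}(U)\cap t^{-1}(V)$. So $s$ and $t$ are continuous, and we may assume that $v$ and $v'$ are. The $h(z)$ define bijections $\theta_E\colon v^*p^*E\to v'^*p^*E$ over $Z$, natural in $E$. These two sheaves are covered by the pullbacks of the sections of $p^*E$. Therefore $\theta_E$ is continuous exactly when
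\[
\{\,z\mid \theta_E(a(v(z)))=b(v'(z))\,\}=h^{-1}[a\mapsto b]
\]
is open for all sections $a,b$ of $p^*E$.
\end{proof}

Isomorphisms $\theta$ can be composed and inverted, and identities are among them. So the lemma shows that $\G(p)$ is a topological groupoid. Taking $h=\id$, we see that $\G(p)$ acts continuously on each $p^*E$. Thus $p^*$ lifts to a functor into $\Sh(\G(p))$. The lift preserves finite limits and colimits, so it is the inverse image of a geometric morphism
\[
\bar p\colon\Sh(\G(p))\to\E,\qquad \bar p\,u_{\G(p)}=p.
\]

Conversely, let $\X$ be a topological groupoid and $f\colon\Sh(\X)\to\E$ a geometric morphism. The arrows of $\X$ act on the sheaves $f^*E$, naturally in $E$. This gives a continuous functor
\[
\Gamma_f\colon\X\to\G(fu_\X),
\]
which is the identity on objects. If $\X=\G(p)$ and $f=\bar p$, then $\Gamma_f$ is the identity functor.

\begin{prop}\label{prop:etale}
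Let $\X$ be open, with $X_0$ sober, and let $f\colon\Sh(\X)\to\E$ be an equivalence. Then $\X$ is \'etale complete if and only if $\Gamma_f$ is an isomorphism of topological groupoids.
\end{prop}
\begin{proof}
Put $p=fu_\X$. By Fact~\ref{fact:topos}\ref{f:pullback}, the bi-pullback of $p$ along itself in $\Topos$ is $\Sh(L)$ for a locale $L$. Let $P$ be the sober space of points of $L$. If $\F$ has enough points, the frame $\Sub_\F(1)$ is spatial, so every homomorphism $\opens(L)\to\Sub_\F(1)$ factors through the quotient $\opens(L)\to\opens(P)$. By Fact~\ref{fact:topos}\ref{f:frame}, it follows that $\Sh(P)$ is the bi-pullback in $\Twep$.

Now take $\F=\Sh(Z)$. As $P$ and $X_0$ are sober, continuous maps $Z\to P$ correspond naturally to the triples $(v,v',\theta)$ of Lemma~\ref{lem:universal}. So $P\cong G_1$, compatibly with the universal triples.

The square in Definitions~\ref{df:main}, composed with $f$, is the triple classified by $\Gamma_f\colon X_1\to G_1$. Hence $\X$ is \'etale complete if and only if $X_1$ is sober and this map induces an equivalence $\Sh(X_1)\simeq\Sh(G_1)$. Since $G_1$ is sober, this says that the map is a homeomorphism.
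\end{proof}

In particular, we may identify an \'etale complete groupoid $\Y$ with $\G(u_\Y)$.

\begin{coro}\label{cor:2cells}
The bi-functor $\Sh\colon\ECT\to\Tiso$ is fully faithful on 2-cells.
\end{coro}
\begin{proof}
Let $\Phi,\Psi\colon\X\to\Y=\G(u_\Y)$ be continuous functors. An isomorphism $\Sh(\Phi)\cong\Sh(\Psi)$ is an isomorphism $\theta\colon u_\Y\Phi_0\cong u_\Y\Psi_0$ whose components are $X_1$-equivariant. By Lemma~\ref{lem:universal}, each isomorphism $\theta$ is given by a unique continuous family of arrows $\alpha_x\colon\Phi(x)\to\Psi(x)$. Equivariance says that, for every $g\colon x\to y$, the arrows $\alpha_y\circ\Phi(g)$ and $\Psi(g)\circ\alpha_x$ act alike on all sheaves. In $\G(u_\Y)$ this means that they are equal, that is, $\alpha$ is natural.
\end{proof}

\begin{coro}\label{cor:extend}
Let $f\colon\Sh(\X)\to\E$ and $p\colon\Sh(W)\to\E$ be geometric morphisms, and let $j\colon X_0\to W$ be a continuous map with $pj\cong fu_\X$. Then $j$ extends to a continuous functor $\Phi\colon\X\to\G(p)$ with $\bar p\,\Sh(\Phi)\cong f$. If $\X$ is \'etale complete, $f$ is an equivalence and $j$ is a subspace embedding, then $\Phi$ is an embedding.
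\end{coro}
\begin{proof}
The given isomorphism identifies the arrows $x\to y$ of $\G(fu_\X)$ with the arrows $j(x)\to j(y)$ of $\G(p)$. This defines a functor $J\colon\G(fu_\X)\to\G(p)$, which is continuous by Lemma~\ref{lem:universal}. Put $\Phi=J\Gamma_f$. By construction the isomorphisms $j^*p^*E\cong u_\X^*f^*E$ are equivariant, so $\bar p\,\Sh(\Phi)\cong f$.

Under the further hypotheses, $\Gamma_f$ is an isomorphism by Proposition~\ref{prop:etale}, and $J$ is injective. Since $j$ is a subspace embedding, Lemma~\ref{lem:universal} shows that a function into the arrows of $\G(fu_\X)$ is continuous as soon as its composite with $J$ is. So $J$ is an embedding.
\end{proof}

\section{Weak equivalences}\label{sec:weqv}

We now give a criterion for a morphism $\Sh(\Y)\to\E$ to be an equivalence. It is applied to embeddings in this section, and to labelled points in the next.

\begin{lem}\label{lem:orbit}
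Let $F$ be a sheaf on an open groupoid $\Y$, and let $a\colon U\to F$ be a section. The continuous map
\[
m_a\colon s^{-1}(U)\to F,\qquad g\mapsto g\cdot a(s(g)),
\]
is open. Hence its image, the \emph{orbit} of $a$, is a subobject of $F$ and carries the quotient topology.
\end{lem}
\begin{proof}
If $N\subseteq s^{-1}(U)$ is open and $b$ is a section of $F$, then $b^{-1}(m_a(N))=t(N\cap[a\mapsto b])$ is open.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\Y$ be an open groupoid and $f\colon\Sh(\Y)\to\E$ a geometric morphism. Suppose that the sets $[a\mapsto b]$, for sections $a,b$ of the sheaves $f^*E$, form a basis of $Y_1$. Then $f$ is an equivalence if and only if
\[
f^*\colon\Sub_\E(E)\to\Sub_{\Sh(\Y)}(f^*E)
\]
is bijective for every $E$ in a given generating set of $\E$.
\end{prop}
\begin{proof}
The condition is clearly necessary, so suppose that it holds. The displayed maps are obtained by applying $\E(E,-)$ to one morphism $\Omega\to f_*\Omega$. Generators detect isomorphisms, so the maps are bijective for \emph{all} $E$.

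\emph{The functor $f^*$ is fully faithful.} It preserves equalisers and is injective on subobjects, so it is faithful, and hence conservative. The graph of a morphism $f^*E\to f^*E'$ is $f^*R$ for some $R\subseteq E\times E'$. By conservativity the projection $R\to E$ is invertible, so $R$ is the graph of the required morphism $E\to E'$.

\emph{Every sheaf $F$ on $\Y$ is a quotient of some $f^*E$.} Any element of $F$ is a value $c(y)$ of a section $c$. The set $[c\mapsto c]$ is an open neighbourhood of $\id_y$, so there are sections $a,b$ of some $f^*E$ with
\[
\id_y\in[a\mapsto b]\subseteq[c\mapsto c].
\]
In particular $a(y)=b(y)$. Restrict $a,b,c$ to an open neighbourhood of $y$ on which all three are defined and $a=b$. Then $[a\mapsto a]\subseteq[c\mapsto c]$, and therefore
\[
m_a(g)=m_a(h)\ \Longrightarrow\ h^{-1}g\in[a\mapsto a]\ \Longrightarrow\ m_c(g)=m_c(h).
\]
By Lemma~\ref{lem:orbit}, $m_c$ factors through a continuous map from the orbit of $a$ to $F$. This map is equivariant, and its image contains $c(y)$. The orbit is a subobject of $f^*E$, so it has the form $f^*E'$. The claim follows by taking a coproduct over the elements of $F$.

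\emph{The functor $f^*$ is essentially surjective.} The kernel pair of an epimorphism $f^*E\to F$ is $f^*R$ for some $R\subseteq E\times E$. So $F$ is the image under $f^*$ of the coequaliser of $R\rightrightarrows E$.
\end{proof}

\begin{coro}[{cf.\ \cite[Theorem 2]{Wri}}]\label{cor:weqv}
An embedding $i\colon\Y\hookrightarrow\X$ of \'etale complete groupoids is a weak equivalence if and only if $\Sh(i)$ is an equivalence.
\end{coro}
\begin{proof}
Since $\X=\G(u_\X)$, the sets $[a\mapsto b]$, for sections $a,b$ of sheaves on $\X$, form a basis of $X_1$. Their intersections with $Y_1$ are the sets $[a|_{Y_0}\mapsto b|_{Y_0}]$. So Proposition~\ref{prop:criterion} applies to $\Sh(i)$, and we use the generators $\langle\U\rangle$ of Fact~\ref{fact:generators}.

The quotient map $s^{-1}(U_0)\to\langle\U\rangle$ is $m_a$ for the section $a(x)=[\id_x]$, so it is open. It therefore restricts to an open surjection $s^{-1}(U_0)\cap t^{-1}(Y_0)\to\Sh(i)^*\langle\U\rangle$. Hence the subobjects of $\Sh(i)^*\langle\U\rangle$ are the open sets of $D_\U(\Y)$. In the same way, those of $\langle\U\rangle$ are the open sets of $D_\U(\X)$. Under these identifications, $\Sh(i)^*$ acts by inverse image along $D_\U(\Y)\to D_\U(\X)$. The condition in Proposition~\ref{prop:criterion} is thus the definition of a weak equivalence.
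\end{proof}

\section{Groupoids of labelled points}\label{sec:labels}

Fix a topos $\E$ with enough points. Let $B$ be the coproduct of $1$ and a set of generators, so that $B$ has a global element and the subobjects of $B$ generate $\E$. To each infinite set $K$ we attach a space $W$ over $\E$. We then show that, for large $K$, the resulting groupoid presents $\E$ and receives any given groupoid over $\E$.

\subsection{The space of labelled points}

\begin{dfs}\leavevmode
\begin{enumerate}
\item A \emph{labelled point} $w$ is a point of $\E$, with inverse image written $E\mapsto E_w$, together with a partial surjection $\lambda_w\colon K\rightharpoonup B_w$. An isomorphism of labelled points is an isomorphism of points that carries one labelling to the other.
\item A \emph{condition} is a finite set $I\subseteq K$ together with a subobject $S\subseteq B^I$. We say that $w$ \emph{satisfies} $S$ if $\lambda_w$ is defined on $I$ and $\lambda_w|_I\in S_w$.
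\item A \emph{term} in $E$ is a morphism $\tau\colon S\to E$ whose domain is a condition. If $w$ satisfies $S$, the \emph{value} of $\tau$ at $w$ is $\tau(w)=\tau_w(\lambda_w|_I)\in E_w$. For $k\in K$, the identity $B^{\{k\}}\to B$ is a term with value $\lambda_w(k)$, which we call $k$.
\end{enumerate}
\end{dfs}

Terms have two basic properties.
\begin{enumerate}[label=(T\arabic*),ref=(T\arabic*)]
\item\label{T1} Every element of $E_w$ is the value of a term. Indeed, $E$ is covered by subobjects of $B$, points preserve covers, and $\lambda_w$ is surjective.
\item\label{T2} Conditions $S\subseteq B^I$ and $S'\subseteq B^{I'}$ are both satisfied exactly when $S\wedge S'$ is, where $S\wedge S'$ is the intersection of their pullbacks to $B^{I\cup I'}$. A term with domain $S$ restricts to one with domain $S\wedge S'$. Two terms in $E$ are defined and equal at $w$ exactly when $w$ satisfies the equaliser of their restrictions to $S\wedge S'$.
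\end{enumerate}

Suppose that $w$ and $w'$ satisfy the same conditions. By \ref{T1} and \ref{T2}, the rule $\tau(w)\mapsto\tau(w')$ is a well-defined bijection $E_w\to E_{w'}$. It is natural in $E$ and preserves the labels, so $w\cong w'$. There is only a set of conditions, so we may choose a \emph{set} $W$ containing one labelled point from each isomorphism class. By \ref{T2}, the sets
\[
[S]=\{\,w\in W\mid w\text{ satisfies }S\,\}
\]
form a basis for a topology on $W$.

For $E\in\E$, put $p^*E=\coprod_{w\in W}E_w$, and regard each term $\tau\colon S\to E$ as a function $[S]\to p^*E$. By \ref{T1} and \ref{T2}, the images of these functions form a basis for a topology on $p^*E$. The basic opens inside the image of $\tau$ are the images of its restrictions. So $p^*E$ is a sheaf on $W$, and the terms are sections of it. A morphism $E\to E'$ carries terms to terms, so $p^*$ is a functor. It preserves finite limits and colimits because each of its stalks does. We obtain a geometric morphism
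\[
p\colon\Sh(W)\to\E,
\]
for which $p_w$ is the underlying point of $w$.

\begin{lem}\label{lem:classify}
Let $Z$ be a space and $r\colon\Sh(Z)\to\E$ a geometric morphism. Let $(a_k)_{k\in K}$ be sections whose images cover $r^*B$. For $z\in Z$, let $j(z)\in W$ represent the point $r_z$ with the labelling $k\mapsto a_k(z)$. Then $j\colon Z\to W$ is continuous and $pj\cong r$.
\end{lem}
\begin{proof}
For finite $I\subseteq K$, the tuple $a_I=(a_k)_{k\in I}$ is a section of $r^*(B^I)$. For $S\subseteq B^I$, the set $j^{-1}[S]=a_I^{-1}(r^*S)$ is open, so $j$ is continuous. The isomorphisms between each $j(z)$ and the labelled point that it represents give a bijection $j^*p^*E\to r^*E$ over $Z$, natural in $E$. This bijection carries the pullback of a term $\tau\colon S\to E$ to the section $r^*\tau\circ a_I$. The pullbacks of terms cover $j^*p^*E$, so it is an isomorphism of sheaves.
\end{proof}

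\begin{coro}\label{cor:sober}
The space $W$ is sober.
\end{coro}
\begin{proof}
Transport $p$, and the sections $k$ that cover $p^*B$, along the equivalence $\Sh(W)\simeq\Sh(\widehat W)$. Lemma~\ref{lem:classify} then gives a continuous map $\widehat W\to W$ whose composite with $W\to\widehat W$ is the identity. Now apply Fact~\ref{fact:topos}\ref{f:sober}.
\end{proof}

\subsection{Geometric morphisms as cospans}

Write $\W_K=\G(p)$. The phrase `for large $K$' means `for all $K$ of sufficiently large cardinality'.

\begin{prop}[cf.\ \cite{BM,For}]\label{prop:represent}
For large $K$, the groupoid $\W_K$ is \'etale complete and $\bar p\colon\Sh(\W_K)\to\E$ is an equivalence.
\end{prop}
\begin{proof}
We first show that \emph{the orbit of a term $\tau\colon S\to E$ is $p^*(\operatorname{im}\tau)$}. The latter set is invariant and contains the values of $\tau$, so it contains the orbit. Conversely, let $w\in W$ and $e\in(\operatorname{im}\tau)_w$. Choose $b\in S_w\subseteq (B_w)^I$ with $\tau_w(b)=e$, and choose a bijection $\pi\colon K\setminus I\to K$. Give the underlying point of $w$ the new labelling
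\[
k\mapsto b_k\quad(k\in I),\qquad k\mapsto\lambda_w(\pi(k))\quad(k\notin I).
\]
The result is isomorphic to some $w'\in[S]$. The isomorphism is an arrow $w'\to w$ of $\W_K$ that sends $\tau(w')$ to $e$, as required.

Every open subset of $p^*E$ is a union of images of terms, and $p^*$ preserves unions. So the orbit of any open subset is $p^*E'$ for some subobject $E'\subseteq E$. This has two consequences.
\begin{enumerate}
\item The groupoid $\W_K$ is open. Indeed, $t([a\mapsto b])$ is the inverse image under $b$ of the orbit of $a$, and this orbit is open.
\item The map $\Sub(E)\to\Sub(\bar p^*E)$ is surjective, since an invariant open subset is its own orbit.
\end{enumerate}
By Fact~\ref{fact:topos}\ref{f:set}, for large $K$ every member of some jointly conservative set of points admits a labelling. Then $p^*$ is conservative, so the map in (ii) is also injective. The arrows of $\W_K$ have the basis required in Proposition~\ref{prop:criterion} by definition, and so $\bar p$ is an equivalence. Finally, $W$ is sober and $\Gamma_{\bar p}$ is the identity, so $\W_K$ is \'etale complete by Proposition~\ref{prop:etale}.
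\end{proof}

\begin{prop}\label{prop:absorb}
Let $\X$ be \'etale complete and $f\colon\Sh(\X)\to\E$ a geometric morphism. For large $K$, there is a continuous functor $\Phi\colon\X\to\W_K$ with $\bar p\,\Sh(\Phi)\cong f$, and with $\Phi\in\weqv$ if $f$ is an equivalence.
\end{prop}
\begin{proof}
Put $r=fu_\X$. Take $K$ large enough for Proposition~\ref{prop:represent}, and large enough to list \emph{all} sections of $r^*B$ as a family $(a_k)_{k\in K}$, with repetitions allowed. Lemma~\ref{lem:classify} gives $j\colon X_0\to W$ with $pj\cong r$, and Corollary~\ref{cor:extend} extends $j$ to $\Phi$.

Since $B$ has a global element, every open subset of $X_0$ is the domain of some $a_k$, and so equals $j^{-1}[B^{\{k\}}]$. As $X_0$ is $T_0$, it follows that $j$ is a subspace embedding. If $f$ is an equivalence, then $\Phi$ is an embedding by Corollary~\ref{cor:extend}, and $\Sh(\Phi)$ is an equivalence because $\bar p$ is. So $\Phi\in\weqv$ by Corollary~\ref{cor:weqv}.
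\end{proof}

\begin{coro}\label{cor:cospan}
Let $\X,\Y$ be \'etale complete and $f\colon\Sh(\X)\to\Sh(\Y)$ a geometric morphism. There is a cospan
\[
\X\xrightarrow{\ \Phi\ }\W\xleftarrow{\ \Psi\ }\Y
\]
in $\ECT$ with $\Psi\in\weqv$ and $\Sh(\Psi)f\cong\Sh(\Phi)$. If $f$ is an equivalence, we may take $\Phi\in\weqv$ as well.
\end{coro}
\begin{proof}
Take $\E=\Sh(\Y)$, and apply Proposition~\ref{prop:absorb} to $f$ and to $\id_\E$ with the same $K$. Then $\bar p\,\Sh(\Psi)f\cong f\cong\bar p\,\Sh(\Phi)$, and the equivalence $\bar p$ can be cancelled.
\end{proof}

\section{The bi-equivalence}\label{sec:bieqv}

What remains is formal. By Corollary~\ref{cor:weqv}, the class $\weqv$ contains the identities, is closed under composition, and is sent by $\Sh$ to equivalences. The same is therefore true of $\overline{\weqv}$.

\begin{prop}\label{prop:calculus}
Both $\weqv$ and $\overline{\weqv}$ are left bi-calculi of fractions on $\ECT$.
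\end{prop}
\begin{proof}
Let $\Sigma$ be either class, and let $\sigma\colon\X\to\Y$ lie in $\Sigma$.

For \ref{L1}, let $f\colon\X\to\V$ be a continuous functor. Apply Corollary~\ref{cor:cospan} to $\Sh(f)\Sh(\sigma)^{-1}$. It gives $f'\colon\Y\to\W$ and $\sigma'\colon\V\to\W$, with $\sigma'\in\weqv$ and $\Sh(f'\sigma)\cong\Sh(\sigma'f)$. By Corollary~\ref{cor:2cells}, $f'\sigma\cong\sigma'f$. Note that if $f\in\Sigma$, we may take $f'\in\weqv$ too.

For \ref{L2}, whiskering with $\sigma$ is bijective on 2-cells, by Corollary~\ref{cor:2cells} and because $\Sh(\sigma)$ is an equivalence. So any $\alpha\colon f\sigma\Rightarrow g\sigma$ equals $\beta_0\sigma$ for a unique $\beta_0\colon f\Rightarrow g$, and $(\id,\beta_0)$ is a pair of the required kind. For the same reason, any two such pairs have the form $(\rho,\rho\beta_0)$ and $(\rho',\rho'\beta_0)$. The previous paragraph provides $\ell,\ell'\in\weqv$ and $\varepsilon\colon\ell\rho\Rightarrow\ell'\rho'$. Both composites lie in $\Sigma$, and the equation
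\[
\varepsilon g\circ\ell\rho\beta_0=\ell'\rho'\beta_0\circ\varepsilon f
\]
is the interchange law.
\end{proof}

\begin{thmbis}
The class $\weqv$ is a left bi-calculus of fractions, and $\Sh$ induces a bi-equivalence $[\weqv^{-1}]\ECT\simeq\Tiso$.
\end{thmbis}
\begin{proof}
The first assertion is Proposition~\ref{prop:calculus}. For the second, apply Fact~\ref{fact:pronk} to $\Sh$ and $\overline{\weqv}$. Its three conditions are Proposition~\ref{prop:represent}, Corollary~\ref{cor:2cells} and Corollary~\ref{cor:cospan}, in that order. As noted in Section~\ref{sec:fractions}, the localisations at $\weqv$ and at $\overline{\weqv}$ coincide.
\end{proof}

The denominators in Corollary~\ref{cor:cospan} lie in $\weqv$ itself, so we also recover the criterion for Morita equivalence in \cite[\S 6]{Wri}.

\begin{coro}
Two \'etale complete groupoids have equivalent topoi of sheaves if and only if they admit weak equivalences into a common \'etale complete groupoid.
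\end{coro}
\begin{proof}
Combine Corollaries~\ref{cor:weqv} and~\ref{cor:cospan}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} S.~Awodey and H.~Forssell, First-order logical duality, \emph{Ann. Pure Appl. Logic} 164 (2013), 319--348.

\bibitem{BM} C.~Butz and I.~Moerdijk, Representing topoi by topological groupoids, \emph{J. Pure Appl. Algebra} 130 (1998), 223--235.

\bibitem{Car} O.~Caramello, \emph{Theories, Sites, Toposes}, Oxford University Press, 2018.

\bibitem{For} H.~Forssell, Topological representation of geometric theories, \emph{Math. Log. Q.} 58 (2012), 380--393; arXiv:1109.0699.

\bibitem{GMT} S.~van Gool, J.~Marqu\`es and U.~Tarantino, Toposes with enough points as categories of \'etale spaces, arXiv:2508.09604, 2025.

\bibitem{Ham} A.~Hamad, Generalised ultracategories and conceptual completeness of geometric logic, arXiv:2507.07922, 2025.

\bibitem{TT} P.~T. Johnstone, \emph{Topos Theory}, Academic Press, 1977.

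\bibitem{Fac} P.~T. Johnstone, Factorization theorems for geometric morphisms, I, \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 22 (1981), 3--17.

\bibitem{Ele} P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{JT} A.~Joyal and M.~Tierney, An extension of the Galois theory of Grothendieck, \emph{Mem. Amer. Math. Soc.} 51 (1984), no.~309.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in Geometry and Logic}, Springer, 1992.

\bibitem{Moe} I.~Moerdijk, The classifying topos of a continuous groupoid, I, \emph{Trans. Amer. Math. Soc.} 310 (1988), 629--668.

\bibitem{Pro} D.~A. Pronk, Etendues and stacks as bicategories of fractions, \emph{Compositio Math.} 102 (1996), 243--303.

\bibitem{Saa} G.~Saadia, Extending conceptual completeness via virtual ultracategories, arXiv:2506.23935, 2025.

\bibitem{Tom} M.~Tommasini, Some insights on bicategories of fractions III: equivalences of bicategories of fractions, arXiv:1410.6395, 2014.

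\bibitem{Wri} J.~L. Wrigley, Topoi with enough points and topological groupoids, arXiv:2408.15848, 2024.

\bibitem{WriRep} J.~L. Wrigley, On topological groupoids that represent theories, \emph{Z. Math. Logik Grundlagen Math.} 72 (2026), 1--44; arXiv:2306.16331.

\end{thebibliography}

\end{document}
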